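\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\OL}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{Spec}

\title{Integral points on coarse Hilbert moduli schemes\\ via isogeny characters}
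\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of von K\"anel and Kret on the height and the number of integral points of a coarse Hilbert moduli scheme which avoid the branch locus. The proof keeps Serre's modularity conjecture. It needs neither the Masser--W\"ustholz estimates nor the averaged Colmez conjecture, and it counts neither number fields nor module structures. Its main step is a bound for Galois stable cyclic submodules of abelian varieties with real multiplication. All constants of the theorem improve, and the exponent in the height bound drops from $\max(24,5g)$ to $9$.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{vKK23} von K\"anel and Kret proved an explicit finiteness theorem for integral points on coarse Hilbert moduli schemes, which extends their result \cite{vKK19} for representable moduli problems. The purpose of this paper is to give a simpler proof of that theorem.

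\subsection{Main result for integral points}

Throughout, $L$ is a totally real field of degree $g$, $\OL$ is its ring of integers and $\Delta$ is its discriminant. We abbreviate $\Delta^*=\Delta\log(3\Delta)^{2g-1}$.

\paragraph{Definitions.} We follow \cite[\S3]{vKK23}. Fix a fractional ideal $\mathfrak c$ of $L$ with a notion of positivity $\mathfrak c_+$. The Hilbert moduli stack $\cM$ classifies triples $x=(A,\iota,\varphi)$. Here $A$ is an abelian scheme of relative dimension $g$, $\iota:\OL\to\End(A)$ is a ring morphism, and $\varphi:\mathfrak c\to\Hom_\OL(A,A^\vee)^{\rm sym}$ is an $\OL$-linear map which sends $\mathfrak c_+$ to polarizations and induces an isomorphism $\mathfrak c\otimes_\OL A\cong A^\vee$.

An arithmetic moduli problem is a presheaf $\cP$ on $\cM$ such that the pairs $(x,\alpha)$ with $\alpha\in\cP(x)$ form a separated Deligne--Mumford stack $\cM_\cP$ of finite type over $\ZZ$. A coarse moduli scheme of $\cP$ is a scheme $Y$ which is a coarse moduli space $\pi:\cM_\cP\to Y$. In particular $\pi$ is bijective on isomorphism classes of geometric points. The branch locus $B_\cP\subseteq Y$ is the complement of the largest open set over which $\pi$ is \'etale. A point of $Y$ with geometric generic fiber $\pi((A,\iota,\varphi),\alpha)$ has height $h_\phi=h_F(A)$, the stable Faltings height of $A$.

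For a field $k$ we put $|\cP|_k=\sup_{x\in\cM(k)}|\cP(x)|$. For a nonempty open $U\subseteq\spec(\ZZ)$ we write $N_U$ for the product of the primes outside $U$.

\paragraph{Statement.} Let $Y$ be a separated scheme of finite type over $\ZZ$ and let $Z\subseteq Y$ be closed. Let $S,T\subseteq\spec(\ZZ)$ be nonempty and open. Put $U=S\cap T$ and $e=5\cdot 3^{8g}$.

\begin{thmA}
Assume that $Y_T$ is a coarse moduli scheme of an arithmetic moduli problem $\cP$ on $\cM$, and that $B_\cP\subseteq Z_T$.
\begin{itemize}
\item[(i)] We have $h_\phi(P)\le 2^{400g}N_U^{9}$ for all $P\in(Y\setminus Z)(S)$.
\item[(ii)] We have $|(Y\setminus Z)(S)|\le \min(|\cP|_{\Qb},|\cP|_\CC)\,(2^{32}N_U)^{e}\,\Delta\log(3\Delta)^{2g-1}$.
\end{itemize}
\end{thmA}

\paragraph{Bounds.} The main result \cite[Thm 4.1]{vKK23} has the same hypotheses. Its height bound is $7^{7^{7g}}N_U^{\max(24,5g)}$, and its bound for the cardinality has $9^{9^{9g}}N_U^{6\cdot3^{8g}}$ in place of $(2^{32}N_U)^e$. Thus Theorem~A implies that result, and also its variant \cite[Thm A]{vKK23}.

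\paragraph{Earlier work.} The use of modularity for height bounds of this kind goes back to Frey. For $g=1$ it was made explicit by Murty--Pasten \cite{MP} and von K\"anel \cite{vK14}. Von K\"anel \cite{vK21} treated abelian varieties of $\mathrm{GL}_2$-type over $\QQ$, and \cite{vKK19,vKK23} build on this. Alp\"oge \cite{Alp} bounded the number of integral points of Hilbert modular stacks over any number field, effectively but not explicitly. Bhargava--Burungale \cite[\S2]{BB} recently adapted the method to a family of quaternionic surfaces over totally real fields. We know of no earlier proof of \cite[Thm 4.1]{vKK23} other than the original one.

\subsection{An effective Shafarevich theorem}

Let $N$ be a squarefree positive multiple of $6$. Let $\cX(N)$ be the set of isomorphism classes of objects $x\in\cM(\Qb)$ with the following two properties.
\begin{itemize}
\item[(1)] For each $\sigma\in G_\QQ=\Gal(\Qb/\QQ)$ the conjugate $\sigma^*x$ is isomorphic to $x$.
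\item[(2)] For each prime $p\nmid N$ and each strict henselization $R\subset\Qb$ of $\ZZ_{(p)}$, the object $x$ is isomorphic to the base change of an object of $\cM(R)$.
\end{itemize}

\begin{thmB}
Each $(A,\iota,\varphi)\in\cX(N)$ satisfies $h_F(A)\le 2^{365g}N^9$, and $|\cX(N)|\le(2^{29}N)^e\Delta^*$.
\end{thmB}

\subsection{Ideas of the proofs}

The argument has three parts.
\begin{itemize}
\item[(a)] Par\v sin construction (\S\ref{sec:parsin}). By Hensel's lemma, an integral point defines an element $x=(A,\iota,\varphi)$ of $\cX(N)$. An extension $G$ of $G_\QQ$ by $\Aut(x)$ acts on $A(\Qb)$.
\item[(b)] Cyclic isogenies (\S\ref{sec:cyclic}). The group $G$ acts on a stable cyclic $\OL$-submodule $C\subset A(\Qb)$ through a character. Applying the Kronecker--Weber theorem to this character, we bound $|C|$ polynomially in $N$, independently of $\Delta$ and of $h_F(A)$.
\item[(c)] Abelian varieties of small height (\S\ref{sec:list}). For a suitable $C$ the quotient $A/C$ lies in a short list. Without CM it is a subvariety of a power of a modular Jacobian, tensored with an ideal. With CM it is an elliptic curve tensored with a projective module.
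\end{itemize}

\paragraph{Comparison with the original proof.} The proof in \cite[\S\S5--10]{vKK23} forgets $\iota$, bounds the underlying abelian schemes over many number fields, and then counts the ways of putting $\iota$ back. It uses the isogeny and endomorphism estimates of Masser--W\"ustholz, the averaged Colmez conjecture with bounds for $L$-values, an explicit Hermite--Minkowski theorem, and the effective Shafarevich theorem of \cite{vK21}. We never forget $\iota$, and we use none of these results. The single estimate (b) controls heights within an isogeny class, the size of the class, and the conductor in the CM case. No statement of \cite{vK21,vKK19,vKK23} enters our proofs. We do not reprove Theorems B, D and E of \cite{vKK23}, which are of independent interest.

\paragraph{Origin of the arguments.} The plan of combining a forgetful map with modularity and the height of $J_1(M)$ is that of \cite{vK21,vKK19,vKK23}. Property (1) and versions of Lemma~\ref{lem:pol} also appear there. The isogeny character method in (b) is due to Serre \cite{Se72} and Mazur \cite{Maz}, and Lemma~\ref{lem:nonord} is a quantitative relative of Imai's theorem \cite{Im}. Alp\"oge \cite{Alp} already used Galois representations to obtain isogeny estimates of $\mathrm{GL}_2$-type which are free of heights. Descent to $\QQ$ through Tate's theorem is Ribet's idea \cite[\S6]{Rib}. We normalize the twisting character as Tate does \cite[\S6]{Se77}; see \cite[Prop 2.6]{BB} for a similar descent. The bound for $h_F(J_1(M))$ by $q$-expansions follows Edixhoven--de Jong \cite[\S11.1]{EdJ}.

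\section{Conventions and known results}\label{sec:known}

\paragraph{Notation.} We view $\Qb$ and $L$ inside $\CC$. For each prime $p$ we fix a place of $\Qb$ above $p$, with inertia group $I_p\subset G_\QQ$. Dirichlet characters are regarded as characters of $G_\QQ$. An \emph{$\OL$-variety} is an abelian variety over $\Qb$ of dimension $g$ with an action of $\OL$, and isogenies and isomorphisms of $\OL$-varieties are $\OL$-linear. We put
\begin{equation}\label{eq:m}
m=4\,|\mathrm{SL}_2(\OL/12\OL)|,\qquad\text{so that}\qquad m\le 4\cdot12^{3g}\le 2^{13g}.
\end{equation}
The word \emph{cyclic} always refers to $\OL$-modules. Let $\Lambda'\subseteq\Lambda$ be $\OL$-lattices of rank two. By Nakayama's lemma, $\Lambda/\Lambda'$ is cyclic if $\Lambda'\not\subseteq\lambda\Lambda$ for every prime $\lambda$ of $\OL$.

\paragraph{Faltings height.} We use Faltings' normalization \cite{Fal}. The stable height $h_F$ is additive in products, and it is at most the height of any model over a number field. An isogeny of degree $n$ changes it by at most $\frac12\log n$. For an abelian subvariety $B$ of $A$, R\'emond \cite{Rem} proved $h_F(B)+h_F(A/B)\le h_F(A)$. Bost's bound \cite[Cor 8.4]{GR} says that $h_F\ge-\frac12\log(2\pi^2)\dim$. Together these give
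\begin{equation}\label{eq:sub}
h_F(B)\le h_F(A)+\tfrac32\dim A .
\end{equation}
Suppose that the ring of integers $R$ of a number field acts on $A$, and let $\mathfrak b$ be a projective $R$-module of rank $r$. A direct sum of copies of $\mathfrak b$ is free, so additivity gives
\begin{equation}\label{eq:tensor}
h_F(A\otimes_R\mathfrak b)=r\,h_F(A).
\end{equation}

\paragraph{Modularity.} The following statement combines Khare--Wintenberger \cite[Cor 10.2]{KW}, Ribet \cite[Thms 2.1 and 4.4]{Rib} and Carayol \cite{Car}.
\begin{itemize}
\item[(M)] Let $B$ be an abelian variety over $\QQ$ with an action over $\QQ$ of $\OL_F$, where $F$ is a number field of degree $\dim B$. Let $f_p$ be the Artin conductor exponent at $p$ of the two-dimensional $F_\lambda$-representation $V_\lambda B$, for a prime $\lambda\nmid p$ of $F$. If $\prod p^{f_p}$ divides $M$, then there is a nonzero morphism $B\to J_1(M)$ over $\QQ$.
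\end{itemize}

\paragraph{Further tools.} Besides textbook material we use three classical results.
\begin{itemize}
\item[(T)] Tate \cite[Thm 4]{Se77}: $H^2(G_\QQ,\CC^\times)=0$ for the discrete module $\CC^\times$ with trivial action.
\item[(R)] Raynaud, Grothendieck \cite[IX.4.7, IX.3.5]{SGA}: An abelian variety over a number field with rational $12$-torsion is semistable everywhere. Hence inertia at a place not above $\ell$ acts unipotently on its $\ell$-adic Tate module.
\item[(OT)] Oort--Tate \cite{OT}: A finite flat group scheme of prime order $\ell$ over the Witt ring of $\bar\FF_\ell$ is isomorphic to $\ZZ/\ell\ZZ$ or to $\mu_\ell$.
\end{itemize}

\section{The Par\v sin construction}\label{sec:parsin}

In this section we pass from integral points to $\cX(N)$, and we attach a profinite group to each element of this set.

\subsection{The forgetful maps}

\begin{lemma}\label{lem:parsin}
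In the situation of Theorem~A put $N=\mathrm{lcm}(6,N_U)$. There is a map from $(Y\setminus Z)(S)$ to $\cX(N)$, $P\mapsto(A,\iota,\varphi)$, such that $h_\phi(P)=h_F(A)$. Its fibers have at most $\min(|\cP|_{\Qb},|\cP|_\CC)$ elements.
\end{lemma}

\begin{proof}
Write $P_{\Qb}=\pi(x,\alpha)$ and send $P$ to $x$. The bijection which $\pi$ induces over $\Qb$ is Galois equivariant and $P_{\Qb}$ is Galois invariant. Thus $x$ satisfies (1).

Let $R$ be as in (2). Then $P_R$ is an $R$-point of $Y^\circ=Y_T\setminus B_\cP$. Choose an \'etale cover of the stack $\pi^{-1}(Y^\circ)$ by a scheme $V$. The composite $V\to Y^\circ$ is \'etale and surjective, and $R$ is strictly henselian. Hence $P_R$ lifts to $V(R)$, and so to $\cM_\cP(R)$. Over $\Qb$ this lift is isomorphic to $(x,\alpha)$, which proves (2).

As $Y$ is separated, $P$ is determined by $P_{\Qb}$ and also by $P_\CC$. For $P$ in the fiber over $x$, these points lie in $\pi(x,\cP(x))$ and in $\pi(x_\CC,\cP(x_\CC))$ respectively.
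\end{proof}

\begin{lemma}\label{lem:pol}
Let $A$ be an $\OL$-variety and put $E=\End_\OL(A)\otimes\QQ$.
\begin{itemize}
\item[(i)] Either $E=L$, or $E$ is a totally imaginary quadratic extension of $L$.
\item[(ii)] Up to isomorphism, $A$ underlies at most $2^g$ objects $x$ of $\cM(\Qb)$. If $E=L$, then each of them has $\Aut(x)=\{\pm1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $H=H_1(A(\CC),\QQ)$ has dimension two over $L$. Thus $\Lie(A_\CC)=H\otimes\RR$ is a sum of $g$ complex lines, on which $L$ acts through its $g$ embeddings. It follows that $E\otimes\RR$ embeds into $L\otimes\CC$. So $\dim_LE\le2$, and $E\otimes\RR\cong\CC^g$ in the case of equality. This proves (i).

Riemann forms embed $\Hom_\OL(A,A^\vee)^{\rm sym}$ into the $L$-line $\Hom_\QQ(\wedge^2_LH,\QQ)$. Hence two choices of $\varphi$ differ by a factor in $L^\times$. This factor is a unit, since both choices induce isomorphisms $\mathfrak c\otimes A\cong A^\vee$. Pullback by $u\in\OL^\times$ multiplies $\varphi$ by $u^2$, and $\OL^\times/\OL^{\times2}$ has order $2^g$. This gives both parts of (ii).
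\end{proof}

We say that $A$ \emph{has CM} if $E\ne L$.

\subsection{Semilinear automorphisms}

Let $x=(A,\iota,\varphi)$ lie in $\cX(N)$. Let $G=G(x)$ be the group of semilinear automorphisms of $x$, that is, of pairs consisting of $\sigma\in G_\QQ$ and an isomorphism $\sigma^*x\cong x$. By (1) there is an exact sequence
\begin{equation}\label{eq:ext}
1\to\Aut(x)\to G\to G_\QQ\to1 .
\end{equation}
The group $\Aut(x)$ preserves a polarization. It is therefore finite, and it acts faithfully on $A[12]$. A model of $x$ over a number field splits \eqref{eq:ext} over an open subgroup. Any two such splittings agree on a smaller open subgroup, and this makes $G$ a profinite group.

The group $G$ acts continuously and $\OL$-linearly on $A(\Qb)$. For a prime $\lambda\mid\ell$ of $\OL$ it acts on the Tate module $T_\lambda$, which is free of rank two over $\OL_\lambda$. The Weil pairing of a polarization in $\varphi(\mathfrak c_+)$ shows that the determinant of this action is the $\ell$-adic cyclotomic character $\varepsilon$.

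The kernel of the action of $G$ on $A[12]$ meets $\Aut(x)$ trivially. It thus maps isomorphically onto $G_k=\Gal(\Qb/k)$ for some Galois number field $k$. \emph{From now on we identify $G_k$ with this open normal subgroup of $G$.} By Galois descent it defines a model $A_k$ of $(A,\iota)$ over $k$, whose Galois action on points is the restriction of the action of $G$.

\begin{lemma}\label{lem:model}
The index $[G:G_k]=|\Aut(x)|\,[k:\QQ]$ divides $m$, and $A_k$ is semistable everywhere. If $p\nmid N$, then $I_p\subset G_k$ and $A_k$ has good reduction above $p$.
\end{lemma}

\begin{proof}
The quotient $G/G_k$ embeds into the group of matrices in $\mathrm{GL}_2(\OL/12\OL)$ with determinant in $(\ZZ/12\ZZ)^\times$, which has order $m$. Semistability follows from (R). For $p\nmid N$, the model in (2) splits \eqref{eq:ext} over $I_p$, and the image of this splitting acts trivially on all torsion of order prime to $p$. As $p\nmid12$, the image lies in $G_k$. The N\'eron--Ogg--Shafarevich criterion now gives good reduction.
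\end{proof}

\section{Cyclic isogenies}\label{sec:cyclic}

Let $x\in\cX(N)$, $G$ and $k$ be as above. This section is devoted to the following estimate, which holds with or without CM. Put
\[
w=gm+43g^3,\qquad \kappa=(2^{32}N)^w .
\]

\begin{proposition}\label{prop:cyclic}
Every $G$-stable finite cyclic $\OL$-submodule $C\subset A(\Qb)$ satisfies $|C|\le\kappa$.
\end{proposition}

We study one primary part $C_\lambda\cong\OL/\lambda^n$ at a time, where $\lambda\mid\ell$ and $n\ge1$. The group $G$ acts on it through a character
\[
\chi:G\to(\OL/\lambda^n)^\times .
\]
By the Cayley--Hamilton theorem, $\chi(\tau)$ is a root modulo $\lambda^n$ of the characteristic polynomial of $\tau$ on $T_\lambda$. Put $I'_\ell=I_\ell\cap G_k$, viewed inside $G$. We call $\lambda$ \emph{ordinary} if this polynomial equals $(X-1)(X-\varepsilon(\tau))$ for all $\tau\in I'_\ell$.

\subsection{Ordinary primes}

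For $p\nmid N$, the residue field of $k$ at the chosen place above $p$ lies in $\FF_{p^m}$. Let $A(\FF_{p^m})$ be the $\OL$-module of $\FF_{p^m}$-points of the reduction of $A_k$ at this place.

\begin{lemma}\label{lem:ord}
If $\lambda$ is ordinary and $p\nmid\ell N$, then $|C_\lambda|\le|A(\FF_{p^m})[\lambda^\infty]|^2$.
\end{lemma}

\begin{proof}
Put $n'=\lceil n/2\rceil$ and let $\psi$ be the reduction of $\chi^m$ modulo $\lambda^{n'}$. It is trivial on $\Aut(x)$, so it is a character of $G_\QQ$. Suppose that $\tau\in G$ lies over an inertia group at a prime other than $\ell$. Then $\tau^m\in G_k$ is unipotent on $T_\lambda$ by (R). Hence $(\chi(\tau^m)-1)^2=0$, and $\psi(\tau)=1$. By the Kronecker--Weber theorem, $\psi$ therefore factors through $\varepsilon$.

Let $\sigma\in G$ lift a Frobenius element at $p$, and choose $\tau\in G$ over $I_\ell$ with $\varepsilon(\tau)=p$. Then $\psi(\sigma)=\psi(\tau)$. As $\tau^m\in I'_\ell$, we have $(\chi(\tau^m)-1)(\chi(\tau^m)-p^m)=0$ in $\OL/\lambda^n$. Thus $\psi(\sigma)$ is $1$ or $p^m$.

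Now $\psi(\sigma)$ is a root modulo $\lambda^{n'}$ of the characteristic polynomial $X^2-tX+p^m$ of $\sigma^m$. In both cases we conclude that $\lambda^{n'}$ divides $1-t+p^m=\det(1-\sigma^m)$. The element $\sigma^m\in G_k$ induces the $p^m$-Frobenius on the reduction. So $A(\FF_{p^m})[\lambda^\infty]\cong T_\lambda/(1-\sigma^m)T_\lambda$ has at least $|\OL/\lambda^{n'}|$ elements.
\end{proof}

\subsection{Non-ordinary primes}

Here we compare two rates of growth. A point of order $\ell^s$ in $C_\lambda$ has local degree at most about $\ell^s$, because the action on it is abelian. In a formal group without multiplicative part, such a point needs degree at least about $\ell^{s(g+1)/g}$.

\begin{lemma}\label{lem:nonord}
If $\lambda$ is not ordinary, then $\ell$ divides $N$ and $\ell^{43g^2}$ kills $C_\lambda$.
\end{lemma}

\begin{proof}
Let $W$ be the completed strict henselization of $\OL_k$ at the chosen place above $\ell$. Let $\varpi$ be a uniformizer and normalize the valuation by $v(\ell)=1$. Then $v(\varpi)\ge1/m\ge2^{-13g}$.

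\medskip\noindent\textbf{1.} If $T_\lambda\otimes\QQ$ has a nonzero subquotient on which $I'_\ell$ acts trivially or through $\varepsilon$, then $\lambda$ is ordinary, since the determinant is $\varepsilon$. Suppose that the semistable reduction of $A_k$ over $W$ contains a nonzero torus. Its character group is a nonzero projective $\OL$-module. So the torus contributes a nonzero submodule of $T_\lambda$ on which $I'_\ell$ acts through $\varepsilon$, and this is excluded. Hence $A_k$ extends to an abelian scheme $\mathcal A$ over $W$. For the same reason the $\ell$-divisible group $\cG=\mathcal A[\lambda^\infty]$ has neither an \'etale quotient nor a multiplicative subgroup. Thus $\cG$ and its dual are connected.

\medskip\noindent\textbf{2.} Suppose that $\ell\nmid N$. Then $I'_\ell=I_\ell$, and $W$ is the Witt ring of $\bar\FF_\ell$. The restriction of $\chi\bmod\lambda$ to $I_\ell$ is tame. It is invariant under conjugation by a lift of Frobenius to $G$, so it equals its own $\ell$-th power and takes values in $\FF_\ell^\times$. Therefore a nonzero point of $C[\lambda]$ spans an $I_\ell$-stable group of order $\ell$. By (OT) the closure of this group in $\cG$ is \'etale or multiplicative, which contradicts step 1. Hence $\ell\mid N$.

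\medskip\noindent\textbf{3.} Let $Q$ generate $C_\lambda$ and let $\ell^s$ be its order. The degree of $Q$ over the fraction field of $W$ is $|\chi(I'_\ell)|$. Modulo $\chi(\Aut(x))$, the character $\chi$ comes from $G_\QQ$. By Kronecker--Weber, the image of $I_\ell$ under the resulting character is a quotient of $\ZZ_\ell^\times$. The group $\ZZ_\ell^\times$ has a subgroup of index at most $\ell$ which is isomorphic to $\ZZ_\ell$.

If $u\equiv1$ modulo $\lambda$, then $u^{\ell^{g-1}}$ lies in $1+\lambda^g\OL_\lambda\subseteq1+\ell\OL_\lambda$, and so $u^{\ell^{g+s-2}}\in1+\ell^s\OL_\lambda$. Thus $\ell^{g+s-2}$ kills the $\ell$-part of $(\OL/\lambda^n)^\times$. Altogether we obtain
\[
|\chi(I'_\ell)|\le m\,\ell^{g+s-1}\le\ell^{\,s+14g}.
\]

\medskip\noindent\textbf{4.} We view $\cG$ as a formal Lie group over $W$ of dimension at most $g$, and we choose coordinates $X$. For a point $Q'$ let $v(Q')$ be the least valuation of a coordinate. Step 3 gives $v(Q)\ge v(\varpi)\ell^{-s-14g}$.

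On the special fiber we have $[\ell^g]=\mathrm{Ver}^g\circ\mathrm{Fr}^g$. As the dual of $\cG$ is connected, the Verschiebung $\mathrm{Ver}$ is nilpotent on the tangent space. So $\mathrm{Ver}^g$ has differential zero and factors through the Frobenius $\mathrm{Fr}$. Hence $[\ell^g](X)$ is congruent modulo $\varpi$ to a tuple of series in the $\ell^{g+1}$-th powers of the coordinates. We also have $[\ell](X)=\ell X+O(X^2)$. These two facts give
\[
v(\ell^gQ')\ge\min\bigl(\ell^{g+1}v(Q'),\,v(\varpi)\bigr),\qquad v(\ell Q')\ge\min\bigl(2v(Q'),\,1+v(Q')\bigr).
\]
Put $j=\lceil(s+14g)/(g+1)\rceil$. The first inequality yields $v(\ell^{gj}Q)\ge v(\varpi)\ge2^{-13g}$. The second then yields $v(\ell^{gj+13g+1}Q)\ge2$. A nonzero point with $v(Q')>1$ satisfies $v(\ell Q')=1+v(Q')$, so it is not torsion. It follows that
\[
s\le gj+13g+1\le\tfrac{g}{g+1}(s+15g)+13g+1,
\]
and therefore $s\le28g^2+14g+1\le43g^2$.
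\end{proof}

\subsection{Proof of Proposition~\ref{prop:cyclic}}

\begin{proof}
Let $\omega$ be the number of prime factors of $N$. There are six primes below $16$, so $2^\omega\le2^6N^{1/4}$. Among the first $\omega+2$ primes there are two, $p$ and $p'$, which do not divide $N$. By Bertrand's postulate both are smaller than $2^{\omega+2}$. The Weil bound gives
\[
|A(\FF_{p^m})|\le(1+p^{m/2})^{2g}\le(1+p)^{gm}\le(2^8N^{1/4})^{gm},
\]
and the same holds for $p'$. We apply Lemma~\ref{lem:ord} with $p$ if $\lambda\nmid p$, and with $p'$ otherwise. Then the product of the $|C_\lambda|$ over the ordinary $\lambda$ is at most
\[
|A(\FF_{p^m})|^2\,|A(\FF_{p'^m})|^2\le(2^{32}N)^{gm}.
\]
The remaining part of $C$ is cyclic, and $N^{43g^2}$ kills it by Lemma~\ref{lem:nonord}. Thus it has at most $N^{43g^3}$ elements.
\end{proof}

\section{Abelian varieties of small height}\label{sec:list}

We now join each element of $\cX(N)$, by an isogeny as in Proposition~\ref{prop:cyclic}, to an $\OL$-variety whose height can be estimated directly.

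\begin{proposition}\label{prop:list}
There is a set $\cB$ of isomorphism classes of $\OL$-varieties such that:
\begin{itemize}
\item[(i)] For each $x=(A,\iota,\varphi)\in\cX(N)$ there is a $G(x)$-stable finite cyclic $\OL$-submodule $C\subset A(\Qb)$ with $A/C\in\cB$.
\item[(ii)] We have $h_F\le2^{364g}N^9$ on $\cB$, and $|\cB|\le2^{181g}N^{6g^2}\Delta^*$.
\end{itemize}
\end{proposition}

Throughout this section we write
\[
M=(4m)^6N^2\le2^{90g}N^2,\qquad J=J_1(M),\qquad\gamma=\dim J\le M^2 .
\]

\subsection{The modular Jacobian}

\begin{lemma}\label{lem:jac}
We have $h_F(J)\le14\gamma^2$.
\end{lemma}

\begin{proof}
Elliptic curves with an embedding of $\mu_M$ are classified by a smooth curve over $\ZZ$. It is a model of $Y_1(M)$ for which the cusp $\infty$ is rational, and the Tate curve defines a $\ZZ((q))$-point of it \cite[\S9.3, \S12.3]{DI}. By the N\'eron property, the Abel--Jacobi map based at $\infty$ extends to a morphism from this model to the N\'eron model of $J$ over $\ZZ$. Hence N\'eron differentials have integral $q$-expansions. Choose a $\ZZ$-basis of them in echelon form:
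\[
\omega_j=(c_jq^{n_j}+\cdots)\tfrac{dq}{q},\qquad c_j\in\ZZ\setminus\{0\},\qquad1\le n_1<\dots<n_\gamma .
\]
A nonzero differential has $2\gamma-2$ zeros, so $n_j<2\gamma$.

The height of $J$ over $\QQ$ is $-\frac12\log\det\langle\omega_j,\omega_{j'}\rangle$, where $\langle\omega,\omega'\rangle=\frac i2\int_{X_1(M)(\CC)}\omega\wedge\bar\omega'$. By Gram--Schmidt the determinant equals $\prod\langle\omega'_j,\omega'_j\rangle$, for certain $\omega'_j\in\omega_j+\sum_{j'>j}\CC\omega_{j'}$. The form $\omega'_j$ has the same leading term as $\omega_j$. The disc $|q|<\exp(-2\pi)$ embeds into $X_1(M)(\CC)$, and distinct powers of $q$ are orthogonal on it. Integrating over this disc alone gives $\langle\omega'_j,\omega'_j\rangle\ge\frac{\pi}{n_j}\exp(-4\pi n_j)$. Therefore
\[
h_F(J)\le\sum_j\bigl(2\pi n_j+\tfrac12\log n_j\bigr)\le7\sum_jn_j\le14\gamma^2 .\qedhere
\]
\end{proof}

\subsection{Abelian varieties without CM}

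Let $x=(A,\iota,\varphi)\in\cX(N)$ and assume that $A$ has no CM. By Lemma~\ref{lem:pol}, the group $G=G(x)$ is a central extension of $G_\QQ$ by $\{\pm1\}$.

\begin{lemma}\label{lem:theta}
There is a continuous character $\theta:G\to\CC^\times$ with $\theta(-1)=-1$ which is trivial on $I_p\subset G_k$ for all $p\nmid N$, and whose square is a Dirichlet character modulo $2N$.
\end{lemma}

\begin{proof}
By (T) the class of \eqref{eq:ext} vanishes in $H^2(G_\QQ,\CC^\times)$. So the inclusion $\{\pm1\}\subset\CC^\times$ extends to a character $\theta$ of $G$ of finite order. We may multiply $\theta$ by a Dirichlet character of $p$-power conductor, and this does not affect the inertia groups at other primes.

Let $p\nmid N$. The restriction of $\theta$ to $I_p\subset G_k$ is invariant under conjugation by Frobenius. It thus extends to a character of finite order of $\Gal(\Qb_p/\QQ_p)$. By the local Kronecker--Weber theorem it agrees on $I_p$ with a Dirichlet character of $p$-power conductor, and we divide by that character. This concerns only finitely many $p$, since $\theta|_{G_k}$ has finite order.

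Let $p\mid N$. Every character of $\ZZ_p^\times$ of finite order is the product of a square and a character of conductor dividing $p$, or dividing $4$ if $p=2$. We apply this to the $p$-component of the Dirichlet character $\theta^2$, and we remove the square by twisting $\theta$.
\end{proof}

\begin{lemma}\label{lem:embed}
There is a $G$-stable finite $\OL$-submodule $H\subset A(\Qb)$ such that $A/H$ is isomorphic to an abelian subvariety of $J_{\Qb}^{\,d}$ with $d\le gN$.
\end{lemma}

\begin{proof}
\textbf{1.} We first descend to $\QQ$. The order of $\theta$ is even and at most $2|(\ZZ/2N\ZZ)^\times|\le2N$. So the field $F$ generated by $L$ and the values of $\theta$ has degree $d\le gN$. Let $\sigma\in G$ act on $A\otimes_\OL\OL_F$ by the semilinear automorphism $\sigma\otimes\theta(\sigma)$. Then $-1$ acts trivially, and we obtain an action of $G_\QQ$. On an open subgroup it agrees with the action coming from $A_k$. By Galois descent it defines an abelian variety $B$ over $\QQ$ of dimension $d$ with an action of $\OL_F$. The $\lambda$-adic representations of $B$ are those of $A$ twisted by $\theta$.

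\medskip\noindent\textbf{2.} Next we bound the exponents $f_p$ in (M). If $p\nmid N$, then $f_p=0$ by Lemmas~\ref{lem:model} and \ref{lem:theta}. Let $p\mid N$, and take a prime $\lambda\nmid p$ of $F$. The intersection of the wild inertia group at $p$ with $G_k$ has index dividing $m$ in the wild inertia group. It is a pro-$p$ group which acts unipotently, hence trivially, on the prime-to-$p$ Tate modules of $A$. Moreover $\theta^4$ is trivial on it. So wild inertia acts on $V_\lambda B$ through a group whose order $p^s$ divides $4m$.

If $s=0$, then $f_p\le2$. Assume that $s\ge1$. Consider the extension of $\QQ_p$ cut out by $B[\lambda]$, with Galois group $\Gamma$ and different $\mathfrak D$. Reduction modulo $\lambda$ is injective on the image of wild inertia. Hence the $p$-part of the ramification index is $p^s$, and $f_p\le2(1+b)$ for the largest break $b$ of the upper ramification filtration of $\Gamma$. The standard formula and bound for the different \cite[III.6, IV.1, IV.3]{Se79} give
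\[
\tfrac12(1+b)\le\int_{-1}^\infty\bigl(1-|\Gamma^t|^{-1}\bigr)\,dt=v_p(\mathfrak D)\le1+s,
\]
where $v_p(p)=1$. Thus $f_p\le4+4s\le2+6s$. We conclude that $\prod p^{f_p}$ divides $M$.

\medskip\noindent\textbf{3.} By (M) there is a nonzero morphism $u:B\to J$ over $\QQ$. Take a $\ZZ$-basis $a_1,\dots,a_d$ of $\OL_F$, and let $H'$ be the kernel of $(ua_1,\dots,ua_d):B\to J^d$. This is an $\OL_F$-stable subgroup over $\QQ$ with $H'\ne B$. As $\Lie(B)$ has dimension one over $F$, the group $H'$ is finite. It is stable under $\sigma\otimes\theta(\sigma)$ and under $\OL_F$, hence under $\sigma\otimes1$. So we can take for $H$ the intersection of $H'$ with $A=A\otimes1\subseteq B_{\Qb}$.
\end{proof}

\begin{lemma}\label{lem:nocm}
Let $h_L$ be the class number of $L$. There is a set $\cB_1$ of at most $M^2h_L$ isomorphism classes of $\OL$-varieties, all of height at most $16gNM^4$, which has property (i) of Proposition~\ref{prop:list} for all $x$ without CM.
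\end{lemma}

\begin{proof}
Abelian varieties over $\Qb$ up to isogeny with an action of $L$ form a semisimple category. If $x=(A,\iota,\varphi)\in\cX(N)$ has no CM, then $A$ is a simple object of it. By Lemma~\ref{lem:embed}, the module $\Hom_\OL(J_{\Qb}\otimes_\ZZ\OL,A)=\Hom(J_{\Qb},A)$ is nonzero. So $A$ is a simple factor of $J_{\Qb}\otimes_\ZZ\OL$, which has dimension $g\gamma$. Hence these $\OL$-varieties $A$ fall into at most $\gamma\le M^2$ isogeny classes.

In each class choose one $x$, and put $A_0=A/H$ with $H$ as in Lemma~\ref{lem:embed}. Let $\cB_1$ consist of all $A_0\otimes_\OL\mathfrak a$, where $\mathfrak a$ runs over the ideal classes of $\OL$. By \eqref{eq:tensor}, \eqref{eq:sub} and Lemma~\ref{lem:jac},
\[
h_F(A_0\otimes\mathfrak a)=h_F(A_0)\le gN\bigl(14\gamma^2+\tfrac32\gamma\bigr)\le16gNM^4 .
\]

Now let $x'=(A',\iota',\varphi')\in\cX(N)$ belong to the class of the chosen $x$, and take an isogeny of $\OL$-varieties $f:A'\to A_0$. The group $G(x)$ acts semilinearly on $A_0$. Given $\sigma'\in G(x')$, choose $\sigma\in G(x)$ with the same image in $G_\QQ$. Then $f'\mapsto\sigma f'\sigma'^{-1}$ is an automorphism of the invertible $\OL$-module $\Hom_\OL(A',A_0)$, so it is multiplication by a unit. It follows that $\ker f$ is $G(x')$-stable.

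Write $\ker f=\Lambda_0/\Lambda'$ in terms of the period lattices, and let $\mathfrak a\subseteq\OL$ be the smallest ideal with $\Lambda'\subseteq\mathfrak a\Lambda_0$. Then $C=\mathfrak a\Lambda_0/\Lambda'$ is cyclic. It is $G(x')$-stable because $C=\mathfrak a\cdot\ker f$, and $A'/C\cong A_0\otimes\mathfrak a$ lies in $\cB_1$.
\end{proof}

\subsection{Abelian varieties with CM}

Let $\mathcal K$ be the set of fields $\QQ(\sqrt{-\delta})$, where $\delta$ is a positive divisor of $N$. For $K\in\mathcal K$ let $\mathcal E_K$ be the elliptic curve over $\Qb$ with complex points $\CC/\OL_K$. Let $\cB_2$ consist of the $\OL$-varieties $\mathcal E_K\otimes_{\OL_K}\mathfrak b$, where $K\in\mathcal K$ and $\mathfrak b$ runs over the ideal classes of $LK$.

\begin{lemma}\label{lem:cm}
The set $\cB_2$ has property (i) of Proposition~\ref{prop:list} for all $x$ with CM, and $h_F\le g\sqrt N$ on $\cB_2$.
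\end{lemma}

\begin{proof}
Let $x=(A,\iota,\varphi)\in\cX(N)$ have CM, and put $E=\End_\OL(A)\otimes\QQ$. The group $G$ acts on $E$ by conjugation. It fixes $L$, and $\Aut(x)\subset E$ acts trivially. We obtain a character $\eta:G_\QQ\to\Gal(E/L)$. For $p\nmid N$, the group $I_p\subset G_k$ acts trivially on the $2$-adic Tate module and hence on $E$. Thus $\eta$ is unramified outside $N$.

Let $\Phi\subset\Hom(E,\Qb)$ be the CM type given by $\Lie(A)$. The semilinear action of $G$ on $\Lie(A)$ shows that $\sigma\Phi=\Phi\eta(\sigma)$ for $\sigma\in G_\QQ$. Complex conjugation does not preserve $\Phi$. So $\eta$ cuts out an imaginary quadratic field $K$, and $K\in\mathcal K$. The group $\Gal(\Qb/K)$ preserves $\Phi$, so it is not transitive on $\Hom(E,\Qb)$. Therefore $K$ embeds into $E$, and we can choose the embedding such that $\Phi=\Hom_K(E,\Qb)$. This means that
\[
E\cong LK,\qquad A(\CC)\cong(E\otimes_K\CC)/\Lambda
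\]
for an $\OL$-lattice $\Lambda\subset E$.

Put $\mathfrak b=\OL_E\Lambda$ and $C=\mathfrak b/\Lambda$. An inclusion $\Lambda\subseteq\lambda\mathfrak b$ would force $\mathfrak b\subseteq\lambda\mathfrak b$, so $C$ is cyclic. The group $G$ normalizes $\OL_E$ and preserves each $T_\lambda$. Hence it preserves $C=\bigoplus_\lambda\OL_ET_\lambda/T_\lambda$. Finally $A/C\cong\mathcal E_K\otimes_{\OL_K}\mathfrak b$ lies in $\cB_2$.

By \eqref{eq:tensor} it remains to show that $h_F(\mathcal E_K)\le\sqrt N$ for $K\in\mathcal K$. The curve $\mathcal E_K$ has potentially good reduction everywhere. By \cite[Prop 1.1]{Sil} its height is therefore the mean, over its conjugates $\CC/(\ZZ+\ZZ\tau)$ with $\tau$ reduced, of
\[
\tfrac\pi6y-\tfrac12\log y-\log2\pi-2\sum_{n\ge1}\log|1-q^n|,\qquad y=\operatorname{Im}\tau,\quad q=\exp(2\pi i\tau).
\]
As $y\ge\sqrt3/2$, this expression is at most $y$. Each $\tau$ is a root of an integral quadratic form whose discriminant is that of $K$. This discriminant has absolute value at most $4N$, so $y\le\sqrt N$.
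\end{proof}

\subsection{Proof of Proposition~\ref{prop:list}}

\begin{proof}
Take $\cB=\cB_1\cup\cB_2$. Lemmas~\ref{lem:nocm} and \ref{lem:cm} give (i). They also give the height bound, since $16gNM^4\le2^{364g}N^9$.

Consider a number field of degree $n$ whose discriminant has absolute value at most $D^2$. By Minkowski's bound, its class number is at most the number of ideals of norm at most $D$. This is at most the number of $n$-tuples of positive integers with product at most $D$, hence at most $D(1+\log D)^{n-1}$. For $K\in\mathcal K$, the discriminant of the order $\OL\otimes\OL_K$ has absolute value at most $\Delta^2(4N)^g$. So we may take $D=\Delta N^g$ for $L$ and for each $LK$. As $1+\log D\le N^g\log(3\Delta)$, all these class numbers are at most $N^{2g^2}\Delta^*$. It follows that
\[
|\cB|\le(M^2+N)\,N^{2g^2}\Delta^*\le2^{181g}N^{6g^2}\Delta^* .\qedhere
\]
\end{proof}

\section{Proof of the main results}

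It remains to combine Propositions~\ref{prop:cyclic} and \ref{prop:list}. By \eqref{eq:m}, the exponent in $\kappa=(2^{32}N)^w$ satisfies
\begin{equation}\label{eq:w}
w\le4g\cdot12^{3g}+43g^3\le\tfrac{11}{10}\cdot3^{8g}\le2^{13g}.
\end{equation}

\begin{proof}[Proof of Theorem B]
Let $x=(A,\iota,\varphi)\in\cX(N)$. The two propositions provide a cyclic submodule $C\cong\OL/\mathfrak n$ with $|C|\le\kappa$ and $A/C\in\cB$. Hence
\[
h_F(A)\le2^{364g}N^9+\tfrac12\log\kappa\le2^{365g}N^9 .
\]
The $\OL$-variety $A$ is determined by $A/C$ together with the sublattice $H_1(A(\CC),\ZZ)$ of $\Lambda=H_1((A/C)(\CC),\ZZ)$. This sublattice is the kernel of an $\OL$-linear map $\Lambda\to\OL/\mathfrak n$. There are at most $\zeta_L(2)\kappa^2\le2^g\kappa^2$ ideals $\mathfrak n$ of norm at most $\kappa$, and for each of them there are at most $\kappa^2$ such maps. By Lemma~\ref{lem:pol}, each $\OL$-variety underlies at most $2^g$ elements of $\cX(N)$. Therefore
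\[
|\cX(N)|\le4^g\kappa^4|\cB|\le2^{183g+128w}N^{4w+6g^2}\Delta^* .
\]
By \eqref{eq:w} we have $4w+6g^2\le e$ and $183g+128w\le29e$. This gives $|\cX(N)|\le(2^{29}N)^e\Delta^*$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We apply Lemma~\ref{lem:parsin} and Theorem~B with $N=\mathrm{lcm}(6,N_U)\le6N_U$. Statement (i) follows from $6^9<2^{24}$, and statement (ii) follows from $6<2^3$.
\end{proof}

\end{document}
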